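\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\Cpx}{\mathbb C}
\newcommand{\fF}{\mathbf F}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}
\title{Symmetry and Asymmetry of Immersed Helicoids with Handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We settle Bobenko's conjecture that every immersed genus-$k$ helicoid is invariant under a rotation by $180^\circ$ about a normal line. The conjecture is true for $k=1$, which removes the embeddedness hypothesis from a theorem of Bernstein and Breiner. It is false for every $k\geq 2$: we construct infinitely many immersed genus-$k$ helicoids with no symmetry at all.
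\end{abstract}
\maketitle

A conjecture of Bobenko \cite{Bobenko} asserts that an immersed helicoid with handles is always invariant under a half-turn about one of its normal lines. The evidence was a count: without this symmetry, the period problem appears to have more equations than unknowns. Bernstein and Breiner \cite{BB} confirmed the conjecture for \emph{embedded} surfaces of genus one, and more generally for embedded hyperelliptic surfaces. To our knowledge, no other case has been decided. In this note we decide the conjecture, as formulated in \cite{BB}, in every genus. In genus one it holds:

\begin{thm}\label{SymThm}
Every immersed genus-one helicoid $\Sigma$ is invariant under the rotation by $180^\circ$ about some line normal to $\Sigma$. This rotation preserves the orientation of $\Sigma$.
\end{thm}

In every higher genus it fails:

\begin{thm}\label{AsymThm}
For each $k\geq 1$ there are infinitely many immersed genus-$k$ helicoids $\Sigma$, no two of them similar, with the following property.
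\begin{enumerate}
\item If $k\geq 2$, the identity is the only isometry of $\Real^3$ that preserves $\Sigma$.
\item If $k=1$, the only other such isometry is the rotation of Theorem \ref{SymThm}.
\end{enumerate}
\end{thm}

Here a \emph{genus-$k$ helicoid} is a complete, oriented, immersed minimal surface in $\Real^3$ of genus $k$ with a single end, which is embedded and asymptotic to a helicoid. By \cite{HPR} and \cite{MP}, this is the same as having the helicoid-like Weierstrass data described in Section \ref{WeierSec}. The class contains every non-flat, complete, embedded minimal surface of finite genus with one end \cite{BB2}. The first example with a handle was found by Hoffman, Karcher and Wei \cite{HKW}. Embedded examples were constructed in genus one by Weber, Hoffman and Wolf \cite{WHW} and by Hoffman and White \cite{HW}, and in every genus by Hoffman, Traizet and White \cite{HTW}. All of these contain a vertical and a horizontal line. By Schwarz reflection, the surfaces of Theorem \ref{AsymThm} contain no line. In particular, no further symmetry can be added to the conclusion of Theorem \ref{SymThm}.

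The proof of Theorem \ref{SymThm} applies to hyperelliptic surfaces whose involution exchanges the zeros and poles of the Gauss map, and we give it in that generality. On the other hand, our examples are not embedded (Remark \ref{NotEmbRem}). We do not know whether every \emph{embedded} genus-$k$ helicoid with $k\geq2$ has the symmetry, nor whether every embedded genus-one helicoid contains a line.

We now sketch the proofs. Let $g$ be the Gauss map and $dh$ the height differential. Both theorems rest on one observation: near the puncture, $g\,dh$ has a primitive $gf$ in which $f$ extends holomorphically across the puncture. For Theorem \ref{SymThm} we follow \cite{BB} in showing that, if the symmetry fails, then $g\,dh$ is exact. In \cite{BB} this is excluded using the L\'opez--Ros deformation \cite{LopezRos} and the maximum principle, which requires embeddedness. We note instead that $f$ would be a non-constant elliptic function with at most one simple pole.

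For Theorem \ref{AsymThm}, the same observation gives a bilinear relation among the periods. This makes one real equation redundant, after which there are as many equations as unknowns. We solve them by attaching $k$ catenoidal necks to a helicoid, far from its axis, each joining sheets that are many turns apart. The problem reduces to balancing explicit forces between the necks, and necks of very different lengths balance in asymmetric positions. The scheme of opening nodes and balancing forces is due to Traizet \cite{Traizet}. It was applied to periodic helicoidal surfaces in \cite{TW,Freese}, and forces between catenoidal necks on helicoidal sheets also appear in \cite{HTW}.

\section{The Weierstrass Data and their Behavior at the End}
\subsection{The Weierstrass Representation and the Periods}\label{WeierSec}
Let $\Mb$ be a compact Riemann surface of genus $k\geq1$, let $\infty\in\Mb$, and put $M=\Mb\setminus\{\infty\}$. Given a meromorphic function $g$ and a holomorphic one-form $dh$ on $M$, write
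\[
\omega_+=g\,dh,\qquad \omega_-=g^{-1}dh .
\]
We call $(g,dh)$ \emph{helicoid-like} if $\omega_\pm$ are holomorphic on $M$ with no common zero, and a punctured neighborhood of $\infty$ has a coordinate $z$, $|z|\geq R$, in which
\begin{equation}\label{EndEqn}
g=e^{iz},\qquad dh=\left(1+O(z^{-2})\right)dz .
\end{equation}
The \emph{period conditions}, which are not part of this definition, are
\begin{equation}\label{PeriodEqn}
\int_\gamma\omega_+=\overline{\int_\gamma\omega_-},\qquad \re\int_\gamma dh=0\qquad\text{for all }\gamma\in H_1(M,\mathbb Z).
\end{equation}
When they hold,
\begin{equation}\label{WeierEqn}
\fF=(x_1,x_2,x_3)=\re\int\left(\tfrac12(\omega_--\omega_+),\ \tfrac i2(\omega_-+\omega_+),\ dh\right)
\end{equation}
is a complete minimal immersion of $M$ with stereographically projected Gauss map $g$. By Theorem 3 of \cite{HPR}, its end is properly embedded and asymptotic to a helicoid, so it is a genus-$k$ helicoid.

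Conversely, every genus-$k$ helicoid arises in this way, up to a similarity of $\Real^3$. Indeed, Theorem 1.1 of \cite{MP} states that a complete, embedded minimal annulus with compact boundary and infinite total curvature is conformally a punctured disk, and that after a similarity a subend has data
\[
g=e^{iz+\phi(z)},\qquad dh=\Big(1+\frac{\lambda}{z-\mu}\Big)dz,
\]
with $\phi$ holomorphic and $\phi(\infty)=0$. If the annulus is the only end of the surface, then $\lambda=0$ by the residue theorem. The coordinate $z-i\phi(z)$ then gives \eqref{EndEqn}.

For helicoid-like data, let $D_0$ and $D_\infty$ be the divisors of zeros and of poles of $g$ on $M$. Their supports are disjoint. Their sum is the zero divisor of $dh$, which has degree $2k$. Since $dg/g$ has no residue at $\infty$, each of them has degree $k$.

\subsection{A Primitive at the Puncture}
In this subsection $(g,dh)$ is helicoid-like, and \eqref{PeriodEqn} is not assumed.

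\begin{lem}\label{PrimLem}
There is a function $f=-i+O(z^{-2})$, holomorphic in a neighborhood of $\infty$ in $\Mb$, such that $d(gf)=\omega_+$.
\end{lem}
\begin{proof}
The circle $|z|=R$ bounds a compact part of $M$. Hence $\omega_+$ has a single-valued primitive $G$ on $|z|\geq R$. By \eqref{EndEqn}, the function $E=G+ie^{iz}$ satisfies
\[
|E'(z)|\leq Ce^{-\im z}|z|^{-2}.
\]
Integrating along vertical and horizontal lines shows that $E$ has a limit as $\im z\to+\infty$, uniformly in $\re z$. Choose $G$ so that this limit is zero.

For $|z|\geq 2R$, consider the ray from $z$ with direction $e^{\pi i/4}$ if $\re z\geq0$, and with direction $e^{3\pi i/4}$ otherwise. This ray stays at distance at least $|z|/\sqrt2$ from the origin. Integrating $E'$ along it gives $|E(z)|\leq C'e^{-\im z}|z|^{-2}$. Thus $f=G/g=-i+e^{-iz}E$ is single-valued and equal to $-i+O(z^{-2})$, so its singularity at $\infty$ is removable.
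\end{proof}

\begin{cor}\label{ExactCor}
Suppose that the constants are the only meromorphic functions on $\Mb$ with poles bounded by $D_0$. Then $\omega_+$ is not exact on $M$.
\end{cor}
\begin{proof}
Otherwise the primitive $G=gf$ extends holomorphically to $M$. Then $f=G/g$ is meromorphic on $\Mb$ with poles bounded by $D_0$, so $f\equiv-i$ and $dh=-i\,dg/g$. This is impossible, since $dg/g$ has poles on $D_0\neq0$ while $dh$ is holomorphic on $M$.
\end{proof}

The second consequence is an elementary analogue of the twisted period relations of \cite{CM}.

\begin{cor}\label{BilinCor}
If $A_1,B_1,\dots,A_k,B_k$ is a canonical basis of $H_1(M,\mathbb Z)$, then
\[
\sum_{j=1}^k\left(\int_{A_j}\omega_+\int_{B_j}\omega_--\int_{B_j}\omega_+\int_{A_j}\omega_-\right)=0 .
\]
\end{cor}
\begin{proof}
Apply Riemann's bilinear formula on the compact part of $M$ bounded by a large circle $|z|=R'$. Since $\omega_+\wedge\omega_-=0$, the sum equals, up to sign, the integral of $gf\,\omega_-=f\,dh$ over this circle. As $f\,dh=(-i+O(z^{-2}))\,dz$, that integral is zero.
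\end{proof}

\section{The Rotational Symmetry}
Let $\Sigma$ be a genus-$k$ helicoid with helicoid-like data $(g,dh)$. Suppose that $\Sigma$ is \emph{hyperelliptic}, meaning that $\Mb$ has a holomorphic involution $I$ with $I(\infty)=\infty$ and $\Mb/I$ a sphere. Then $I$ has $2k+2$ fixed points, it acts by $-1$ on $H_1(M,\mathbb Z)$, and no non-zero holomorphic one-form on $\Mb$ is $I$-invariant \cite{FK}. We will assume in addition that
\begin{equation}\label{SwapEqn}
I(D_0)=D_\infty .
\end{equation}
For embedded $\Sigma$, this is proved in the appendix of \cite{BB}. We will see that it is automatic when $k=1$.

The first lemma is essentially contained in \cite{BB}.

\begin{lem}\label{InvLem}
We have $I^*dh=-dh$. If \eqref{SwapEqn} holds, then $g\circ I=C/g$ for a constant $C\neq0$.
\end{lem}
\begin{proof}
Take a coordinate $u$ centered at $\infty$ with $u\circ I=-u$. The polar parts of $dh$ and $dg/g$ at $\infty$ are multiples of $u^{-2}du$, which $I$ negates. So $dh+I^*dh$ is holomorphic on $\Mb$ and $I$-invariant, and hence vanishes. By \eqref{SwapEqn}, the function $g\cdot(g\circ I)$ has no zeros or poles on $M$. Its logarithmic differential is therefore also holomorphic on $\Mb$ and $I$-invariant, and so vanishes.
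\end{proof}

\begin{lem}\label{NonspecialLem}
If \eqref{SwapEqn} holds, then $\omega_+$ is not exact.
\end{lem}
\begin{proof}
Let $f$ be meromorphic on $\Mb$ with poles bounded by $D_0$. Then $f-f\circ I$ has poles bounded by $D_0+D_\infty$ and vanishes at $\infty$. The form $(f-f\circ I)\,dh$ is thus holomorphic on $M$ with at most a simple pole at $\infty$. By the residue theorem it has no pole. It is also $I$-invariant, so $f=f\circ I$. The poles of $f$ then lie in both $D_0$ and $D_\infty$, so $f$ is constant. Now apply Corollary \ref{ExactCor}.
\end{proof}

\begin{thm}\label{HypThm}
Let $\Sigma$ be an immersed hyperelliptic genus-$k$ helicoid satisfying \eqref{SwapEqn}. Then $I$ is induced by the rotation by $180^\circ$ about a line normal to $\Sigma$.
\end{thm}
\begin{proof}
After rotating about the $x_3$-axis we may assume $C>0$. Lemma \ref{InvLem} gives $I^*\omega_+=-C\omega_-$. Since $I$ acts by $-1$ on homology, \eqref{PeriodEqn} gives, as in \cite{BB},
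\[
\int_\gamma\omega_+=C\int_\gamma\omega_-=C\,\overline{\int_\gamma\omega_+}
\]
for every cycle $\gamma$. By Lemma \ref{NonspecialLem} one of these periods is non-zero, so $C=1$.

Let $p_0\in M$ be a fixed point of $I$, and translate so that $\fF(p_0)=0$. From $I^*\omega_\pm=-\omega_\mp$ and \eqref{WeierEqn} we get $\fF\circ I=(x_1,-x_2,-x_3)$. Moreover $g(p_0)=1/g(p_0)$, so $g(p_0)=\pm1$ and the $x_1$-axis is normal to $\Sigma$ at $p_0$.
\end{proof}

\begin{proof} (of Theorem \ref{SymThm})
Write $\Mb=\Cpx/\Lambda$ with $\infty=0$, and let $I(u)=-u$. Each of $D_0$ and $D_\infty$ is a single point. These two points are the zeros of the elliptic function $dh/du$, whose only pole is a double pole at $0$. By Abel's theorem they sum to zero. Hence \eqref{SwapEqn} holds and Theorem \ref{HypThm} applies. The rotation preserves orientation because $I$ is holomorphic.
\end{proof}

\section{Helicoids without Symmetry}
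Throughout this section $k\geq1$ is fixed.

\subsection{The Forces}
For $0<\epsilon<1/20$ put $\sigma_j=\epsilon^{j-1}$, $1\leq j\leq k$. Given $y_1,\dots,y_{k-1}\in[3/2,2]$ and positive numbers $r_j,s_j$, set $c_1=0$, $c_{j+1}=c_j+\sigma_jy_j$, and
\[
\alpha_j=c_j+\sqrt2\,\sigma_j+is_j,\qquad \beta_j=c_j-\sqrt2\,\sigma_j-is_j .
\]
The $j$-th neck will have size $r_j$, and after rescaling its feet will be at $\alpha_j$ and $\beta_j$. Since $3/2>\sqrt2(1+\epsilon)$,
\begin{equation}\label{OrderEqn}
\re\beta_1<\re\alpha_1<\re\beta_2<\dots<\re\beta_k<\re\alpha_k .
\end{equation}
For $l\neq m$, define the force of the $m$-th neck on the $l$-th by
\[
F_{lm}=\re\left[(r_l-2i)(r_m-2i)\left(\frac1{\alpha_l-\alpha_m}-\frac1{\alpha_l-\beta_m}-\frac1{\beta_l-\alpha_m}+\frac1{\beta_l-\beta_m}\right)\right].
\]
As $F_{lm}=-F_{ml}$, the total force on the necks beyond the $j$-th is
\[
\Phi_j=\sum_{l>j}\sum_{m\neq l}F_{lm}=\sum_{m\leq j<l}F_{lm},\qquad 1\leq j\leq k-1 .
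\]

\begin{lem}\label{ForceLem}
There are $\epsilon,\eta\in(0,1/20)$ with the following property. If $|r_l-\sqrt2|\leq\eta$ and $|s_l-\sigma_l|\leq\eta\sigma_l$ for all $l$, then $\Phi_j>0$ when $y_j=3/2$, and $\Phi_j<0$ when $y_j=2$.
\end{lem}
\begin{proof}
By compactness, it suffices to find $\epsilon$ for which the inequalities hold when $r_l=\sqrt2$ and $s_l=\sigma_l$ for all $l$. Put $\lambda=\sqrt2+i$. Then $\alpha_l=c_l+\lambda\sigma_l$ and $\beta_l=c_l-\lambda\sigma_l$, while
\[
\lambda^2=1+2\sqrt2\,i,\qquad (\sqrt2-2i)^2=-2\lambda^2 .
\]
For $l>m$ let $y=(c_l-c_m)/\sigma_m\in[3/2,3]$ and $\rho=\sigma_l/\sigma_m\leq\epsilon$. Combining the four fractions gives
\[
F_{lm}=\frac{16\sigma_l}{\sigma_m^2}\;y\,\re\frac{\lambda^4}{\big(y^2-\lambda^2(1-\rho)^2\big)\big(y^2-\lambda^2(1+\rho)^2\big)} .
\]
The denominator is bounded away from zero because $\im\lambda^2\neq0$. If $m\leq j<l$ and $(l,m)\neq(j+1,j)$, then $\sigma_l/\sigma_m^2\leq\epsilon\,\sigma_{j+1}/\sigma_j^2$. Hence
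\[
\frac{\sigma_j^2}{16\sigma_{j+1}}\Phi_j=y_j\re\frac{\lambda^4}{(y_j^2-\lambda^2)^2}+O(\epsilon)=y_j\,\frac{81-18y_j^2-7y_j^4}{|y_j^2-\lambda^2|^4}+O(\epsilon).
\]
The polynomial $81-18y^2-7y^4$ equals $81/16$ at $y=3/2$ and $-103$ at $y=2$. So any sufficiently small $\epsilon$ will do.
\end{proof}

\subsection{The Weierstrass Data}
Fix $\epsilon$ and $\eta$ as in Lemma \ref{ForceLem}. Let $K\subset\Real^{7k-1}$ be the box of parameters $(y,r,s,\nu,\theta)$ given by
\[
y_j\in[\tfrac32,2],\quad |r_j-\sqrt2|\leq\eta,\quad |s_j-\sigma_j|\leq\eta\sigma_j,\quad \nu_j,\theta_j\in[-1,1]+i[-1,1].
\]
The construction also depends on a large number $L$. The symbols $O$, $o$ and $\asymp$ refer to $L\to\infty$ and are uniform on $K$. We put $\delta=\sigma_k/2$.

Let
\[
u_j=(\alpha_j-\beta_j)^2\prod_{l\neq j}\left(\frac{\alpha_j-\beta_l}{\alpha_j-\alpha_l}\right)^2,\qquad
\tilde u_j=(\beta_j-\alpha_j)^2\prod_{l\neq j}\left(\frac{\beta_j-\alpha_l}{\beta_j-\beta_l}\right)^2,
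\]
and let $\kappa_j$ be a continuous branch of $\log(u_j/\overline{\tilde u_j})$ on $K$. With $n_j=\lfloor\sqrt2\,\sigma_jL/\pi\rfloor$, define the \emph{nodes}
\begin{equation}\label{NodeEqn}
a_j=L(c_j+is_j)+\pi n_j+i(\kappa_j-\nu_j),\qquad b_j=L(c_j-is_j)-\pi n_j .
\end{equation}
Thus $a_j=L\alpha_j+O(1)$ and $b_j=L\beta_j+O(1)$. By \eqref{OrderEqn}, the lengths of the segments $[a_j,b_j]$ and the distances between them are all $\asymp L$.

For a node $p\in\{a_j,b_j\}$, let $p^*$ be the other node of the pair, and write $r_p=r_j$. Set $\chi_p=1$ if $p=a_j$ and $\chi_p=-1$ if $p=b_j$, and put $\hat p=p-\chi_pr_p$. Define
\[
\hat g=e^{iz}\prod_{j}\frac{(z-b_j)(z-\hat b_j)}{(z-a_j)(z-\hat a_j)},\qquad
t_j=t_{a_j}=t_{b_j}=e^{\theta_j}\,\frac{\Res_{a_j}\hat g}{\hat g'(b_j)} .
\]
The quotient of $t_j$ by $L^4e^{i(a_j-b_j)}$ converges uniformly on $K$ to a continuous function without zeros. Therefore
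\begin{equation}\label{tEqn}
|t_j|^{1/2}\asymp L^2e^{-Ls_j}=O(e^{-\delta L}).
\end{equation}
Since $\re(a_j-b_j)=2\pi n_j+O(1)$, it also follows that $\arg t_j$ has a continuous branch on $K$ which is $O(1)$.

Remove the disks $|z-p|\leq|t_p|$ from the Riemann sphere. Identify the annulus $|t_p|<|z-p|<1$ with the corresponding annulus about $p^*$ by
\[
\gamma_p(z)=p^*+\frac{t_p}{z-p}.
\]
The result is a compact Riemann surface $\Mb$ of genus $k$. The surface $M=\Mb\setminus\{\infty\}$ is obtained from
\[
\Omega=\{z\in\Cpx:\ |z-p|\geq|t_p|^{1/2}\text{ for every node }p\}
\]
by gluing the boundary circles in pairs. The next lemma is a quantitative form of the usual procedure for opening nodes. It is proved in the appendix.

\begin{lem}\label{OpenLem}
Let $\omega$ be a rational one-form with residues $\lambda_p=-\lambda_{p^*}$ at the nodes. Suppose that $\omega/dz-\lambda_p/(z-p)$ is holomorphic and $O(1)$ on $|z-p|\leq1$ for every node $p$. Then, for large $L$, there is a function $\psi$, holomorphic outside the disks $|z-p|\leq|t_p|$ and vanishing at $\infty$, such that $\omega+d\psi$ descends to $\Mb$. It depends continuously on $\omega$ and on the parameters, and on $\Omega$
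\[
|\psi(z)|+|\psi'(z)|\min_p|z-p|=O(e^{-\delta L}).
\]
\end{lem}

We first apply the lemma to
\[
dh_0=\Big(1+\sum_p\frac{\chi_pr_p}{z-p}\Big)dz
\]
and set $dh=dh_0+d\psi$. Near $\hat p$ we have $dh_0/dz=(z-\hat p)/(z-p)+O(L^{-1})$. By Rouch\'e's theorem, each of $dh_0$ and $dh$ has a simple zero within $O(L^{-1})$ of $\hat p$, and these two zeros are $O(e^{-\delta L})$ apart. This accounts for all $2k$ zeros of either form. Let $p'$ denote the zero of $dh$ near $\hat p$, and put
\[
\Pi(z)=\prod_p\frac{z-p'}{z-p}.
\]
The same product, formed with the zeros of $dh_0$, equals $dh_0/dz$. Hence
\begin{equation}\label{ResEqn}
\Res_p\Pi=\chi_pr_p+O(e^{-\delta L}).
\end{equation}
It follows that $dh/(\Pi\,dz)=1+O(e^{-\delta L})$ on $\partial\Omega$. This quotient is holomorphic on $\Omega\cup\{\infty\}$, so the estimate holds on all of $\Omega$ by the maximum principle.

Next let
\[
g_0=e^{iz}\prod_{j}\frac{(z-b_j)(z-b_j')}{(z-a_j)(z-a_j')}.
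\]
Since $|p'-p|>1.3$, Lemma \ref{OpenLem} applies to $dg_0/g_0$. Call the resulting function $\tilde\psi$, and set $g=g_0e^{\tilde\psi}$. On $\Omega$ the forms $\omega_\pm=g^{\pm1}dh$ are holomorphic, have no common zero, and satisfy
\begin{equation}\label{ModelEqn}
\begin{aligned}
\omega_+&=\big(1+O(e^{-\delta L})\big)\,e^{iz}\prod_j\Big(\frac{z-b_j'}{z-a_j}\Big)^2dz,\\
\omega_-&=\big(1+O(e^{-\delta L})\big)\,e^{-iz}\prod_j\Big(\frac{z-a_j'}{z-b_j}\Big)^2dz .
\end{aligned}
\end{equation}
Because $dg/g$ descends to $\Mb$, there are constants $\mu_j$ with $g\circ\gamma_{a_j}=\mu_jg$ on the annulus about $a_j$. If every $\mu_j$ equals $1$, then $g$ descends to $M$. In that case $(g,dh)$ is helicoid-like: near $\infty$ we have $g=e^{iz+\phi}$ with $\phi$ holomorphic and $\phi(\infty)=0$, and \eqref{EndEqn} holds in the coordinate $z-i\phi$.

\subsection{The Period Problem}
Let $A_j$ be the positively oriented circle $|z-a_j|=1$. In $M$ it is homologous to the negatively oriented circle $|z-b_j|=1$. Let $B_j$ run along the part of the segment from $a_j$ to $b_j$ that lies in $\Omega$, and then along the circle $|z-b_j|=|t_j|^{1/2}$ to the point identified with its starting point. By the remark after \eqref{tEqn}, the angle of this last arc can be chosen continuous on $K$ and $O(1)$. The segments are disjoint, so the $A_j$ and $B_j$ form a canonical basis of $H_1(M,\mathbb Z)$, up to a common sign.

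Whether or not $\mu_j=1$, we may integrate in $\Omega$ and define
\begin{gather*}
P_j=\oint_{|z-a_j|=1}\omega_+,\qquad Q_j=-\oint_{|z-b_j|=1}\omega_-,\\
m(a_j)=P_j\int_{B_j}\omega_-,\qquad m(b_j)=Q_j\int_{B_j}\omega_+ .
\end{gather*}
For each large $L$, these quantities and the $\mu_j$ are continuous on $K$. Their expansions are computed in the appendix:

\begin{lem}\label{ExpLem}
For each $j$ and each node $p$:
\begin{enumerate}
\item\label{Ei} $\mu_j=e^{\theta_j}\big(1+O(L^{-1})\big)$;
\item\label{Eii} $\re\int_{B_j}dh=2L(r_js_j-\sqrt2\,\sigma_j)+O(\log L)$;
\item\label{Eiii} $P_j$ and $Q_j$ are non-zero, and $P_j/\overline{Q_j}=e^{\nu_j}\big(1+O(L^{-1})\big)$;
\item\label{Eiv} $\displaystyle m(p)=2\pi i(r_p^2-2)+4\pi r_p+4\pi(r_p-2i)\sum_{q\neq p}\frac{\chi_q(r_q-2i)}{p-q}+O(L^{-2})$, where $q$ runs over the nodes.
\end{enumerate}
\end{lem}

\begin{prop}\label{SolveProp}
For every sufficiently large $L$ there is a point of $K$ at which $g$ descends to $M$ and \eqref{PeriodEqn} holds.
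\end{prop}
\begin{proof}
Consider the following continuous functions on $K$, where $\log$ is the principal branch:
\begin{align*}
\log\mu_j&=\theta_j+o(1),\\
\log(P_j/\overline{Q_j})&=\nu_j+o(1),\\
\tfrac1{4\pi}\im\big(m(a_j)+m(b_j)\big)&=r_j^2-2+o(1),\\
\tfrac1{2L}\re\textstyle\int_{B_j}dh&=r_js_j-\sqrt2\,\sigma_j+o(1),\\
\tfrac L{4\pi}\textstyle\sum_{l>j}\re\big(m(a_l)-m(b_l)\big)&=\Phi_j+o(1)\qquad(j<k).
\end{align*}
The expansions follow from Lemma \ref{ExpLem}. In the last one, the term $q=b_l$ of $m(a_l)$ cancels the term $q=a_l$ of $m(b_l)$.

Separating real and imaginary parts, we have $7k-1$ real functions. Match them, in the order listed, with the coordinates $\theta_j,\nu_j,r_j,s_j,y_j$ of $K$. For large $L$, each function has opposite signs on the two faces of $K$ belonging to its coordinate. This is clear for the first three lines. For the fourth it follows from
\[
(\sqrt2+\eta)(1-\eta)<\sqrt2<(\sqrt2-\eta)(1+\eta),
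\]
and for the fifth it is Lemma \ref{ForceLem}. The Poincar\'e--Miranda theorem \cite{Kulpa} states that such a family of continuous functions on a box has a common zero.

At this zero $\mu_j=1$ for all $j$. So $(g,dh)$ is helicoid-like on $M$, and $P_j$, $Q_j$ are the $A_j$-periods of $\omega_+$, $\omega_-$. Corollary \ref{BilinCor} now gives
\[
\sum_{l=1}^k\big(m(a_l)-m(b_l)\big)=0.
\]
Together with the last $k-1$ equations, this shows that $\re m(a_j)=\re m(b_j)$ for every $j$. With the third line we obtain $m(a_j)=\overline{m(b_j)}$. Dividing by $P_j=\overline{Q_j}\neq0$ gives $\int_{B_j}\omega_-=\overline{\int_{B_j}\omega_+}$. Hence the first condition in \eqref{PeriodEqn} holds on every $A_j$ and $B_j$. The second holds on $B_j$ by the fourth line, and on $A_j$ because $\int_{A_j}dh=2\pi ir_j$.
\end{proof}

\subsection{The Symmetries}
Let $\Sigma_L$ be a genus-$k$ helicoid given by Proposition \ref{SolveProp}. After a vertical translation,
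\begin{equation}\label{HeightEqn}
x_3=\re z+\sum_p\chi_pr_p\log|z-p|+\re\psi\qquad\text{on }\Omega .
\end{equation}
The normal is vertical exactly at the $2k$ points $p'$, and $x_3(p')=\re p+O(\log L)$. By \eqref{OrderEqn}, these $2k$ heights are distinct for large $L$. The lowest two differ by $2\sqrt2L+O(\log L)$, and the highest two by $2\sqrt2\,\sigma_kL+O(\log L)$.

\begin{proof} (of Theorem \ref{AsymThm})
Let $T$ be an isometry of $\Real^3$ preserving $\Sigma_L$. The immersion $\fF$ is proper, real analytic, and injective outside a compact set. So $T$ lifts to an isometry $\tau$ of $M$, which extends to a conformal or anticonformal automorphism of $\Mb$ fixing $\infty$. By \eqref{EndEqn}, $0$ and $\infty$ are the only values that $g$ takes finitely often. Hence $T$ preserves the vertical direction. It follows that $\tau$ permutes the points $p'$, and that
\[
x_3\circ\tau=\pm x_3+\text{const},\qquad |g\circ\tau|=|g|^{\pm1},
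\]
with independent signs.

Suppose first that $x_3\circ\tau=x_3+\text{const}$. The finite set of heights $x_3(p')$ is preserved, so the constant is zero. The heights are distinct, so $\tau$ fixes each $p'$. Let $h$ be a primitive of $dh$ near $\infty$. It is a coordinate there, and $\log|g|=-\im h+O(1)$.

If $\tau$ is anticonformal, then $h\circ\tau=\bar h+\text{const}$, which forces $|g\circ\tau|=|g|^{-1}$. Then $\tau$ exchanges the zeros and poles of $g$, although it fixes each of them. So $\tau$ is conformal and $h\circ\tau=h+\text{const}$. An automorphism of $\Mb$ with a fixed point has finite order, as $k\geq1$. Thus this constant is also zero, and $\tau$ and $T$ are the identity.

Suppose next that $x_3\circ\tau=-x_3+\text{const}$. Then the gap between the lowest two heights equals the gap between the highest two. If $k\geq2$, this is false for large $L$, since $\sigma_k<1$. If $k=1$, compose $T$ with the rotation of Theorem \ref{SymThm}, whose axis is horizontal. The composition is the identity by the first case, so $T$ is that rotation.

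Finally, the surfaces $\Sigma_L$ are all asymptotic to helicoids of the same pitch. A similarity between two of them is therefore an isometry, and it preserves the vertical direction. Since $x_3(a_k')-x_3(b_1')\to\infty$ as $L\to\infty$, infinitely many of them are pairwise non-similar.
\end{proof}

\begin{rem}\label{NotEmbRem}
For large $L$, the surface $\Sigma_L$ is not embedded. Indeed, $d(x_1+ix_2)=\frac12(\overline{\omega_-}-\omega_+)$. By \eqref{ModelEqn}, on a small fixed disk about $a_j'$ this is, after rescaling, close to the conjugate of a holomorphic form with a double zero. So some closed curve on $\Sigma_L$ covers a horizontal circle three times under vertical projection. If this curve were embedded, its highest point over each point of the circle would be a continuous section of a connected triple cover.
\end{rem}

\appendix
\section{Estimates for the Necks}
Here we prove the two lemmas postponed from Section 3.

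\begin{proof} (of Lemma \ref{OpenLem})
Let $X$ be the Banach space of families $H=(H_p)$, where $H_p$ is a bounded holomorphic function on $|z-p|<1$ with $H_p(p)=0$, with the supremum norm. Let $H^0\in X$ be given by $dH^0_p=\omega-\lambda_p\,dz/(z-p)$. For $H\in X$ put $\psi_p=H_{p^*}\circ\gamma_p$. This function is holomorphic on $|z-p|>|t_p|$ and vanishes at $\infty$. By the Schwarz lemma,
\begin{equation}\label{SchwarzEqn}
|\psi_p(z)|\leq\|H\|\,\frac{|t_p|}{|z-p|}.
\end{equation}
By \eqref{tEqn} and \eqref{SchwarzEqn}, the right side of
\[
H_p=H_p^0+\sum_{q\neq p}\big(\psi_q-\psi_q(p)\big)
\]
is an affine contraction of $X$ when $L$ is large. Its fixed point has norm $O(1)$ and depends continuously on the data. Set $\psi=\sum_p\psi_p$. On the annulus about $p$,
\[
\omega+d\psi=\lambda_p\frac{dz}{z-p}+dH_p+d(H_{p^*}\circ\gamma_p).
\]
Since $\gamma_{p^*}=\gamma_p^{-1}$ and $\lambda_{p^*}=-\lambda_p$, this is the pullback by $\gamma_p$ of the corresponding expression about $p^*$. So $\omega+d\psi$ descends to $\Mb$. The bounds on $\Omega$ follow from \eqref{tEqn}, \eqref{SchwarzEqn} and Cauchy's estimate.
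\end{proof}

\begin{proof} (of Lemma \ref{ExpLem})
Fix $j$ and drop it from the notation, so that $a=a_j$, $b=b_j$, $r=r_j$, $s=s_j$, $t=t_j$ and $B=B_j$.

For $|z-a|=|t|^{1/2}$ we have, up to factors $1+O(e^{-\delta L})$,
\[
g(z)=\frac{\Res_ag_0}{z-a},\qquad g(\gamma_a(z))=\frac{g_0'(b)\,t}{z-a}.
\]
Replacing each $p'$ by $\hat p$ changes $\Res_ag_0$ and $g_0'(b)$ by factors $1+O(L^{-1})$. So \eqref{Ei} follows from the definition of $t$.

The right side of \eqref{HeightEqn} is always a primitive of $\re dh$ on $\Omega$. Up to $O(\log L)$, it equals $\re a+\frac r2\log|t|$ at the start of $B$ and $\re b-\frac r2\log|t|$ at the end. With \eqref{NodeEqn} and \eqref{tEqn}, this gives \eqref{Eii}.

For the remaining claims put $w=z-a$ and $\xi=a-a'=r+O(L^{-1})$. Then \eqref{ModelEqn} reads, up to factors $1+O(e^{-\delta L})$,
\[
\omega_+=e^{iz}w^{-2}U(z)\,dz,\qquad \omega_-=e^{-iz}(w+\xi)^2V(z)\,dz,
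\]
where
\[
U=(z-b')^2\prod_{l\neq j}\Big(\frac{z-b_l'}{z-a_l}\Big)^2,\qquad V=\frac1{(z-b)^2}\prod_{l\neq j}\Big(\frac{z-a_l'}{z-b_l}\Big)^2 .
\]
Here $U(a)=L^2u_j(1+O(L^{-1}))$ and $|V(a)|\asymp L^{-2}$. Introduce the quantities
\[
v=2\sum_{q\neq a}\frac{\chi_q}{a-q},\qquad \Delta=\sum_{q\neq a}\frac{\chi_qr_q}{a-q},\qquad W=\prod_{q\neq a}\frac{a-q'}{a-q}.
\]
Both $v$ and $\Delta$ are $O(L^{-1})$, and $U(a)V(a)=W^2$. Since $q-q'=\chi_qr_q+O(L^{-1})$, and by \eqref{ResEqn}, the following hold with errors $O(L^{-2})$:
\begin{equation}\label{AuxEqn}
\frac{V'(a)}{V(a)}=v,\qquad \frac{U'(a)}{U(a)}=-v,\qquad W=1+\Delta,\qquad \xi W=r .
\end{equation}
On $|w|=1$ we have $|e^{iz}U|\asymp|e^{ia}U(a)|$. The residue theorem therefore gives
\begin{equation}\label{PEqn}
P_j=2\pi i\,e^{ia}U(a)\big(i-v+O(L^{-2})\big).
\end{equation}

We next show that the integral of $\omega_-$ over $B$ is determined by the part of $B$ near $a$, where the integrand has size $|e^{-ia}V(a)|\asymp L^{-2}e^{Ls}$.

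On both circles bounding the neck, $|\omega_\pm|=O(|t|^{-1/2})|dz|$ by \eqref{tEqn}. So an arc of bounded angle on either circle contributes $O(1)$. On the half of the segment nearer to $b$ we have $|e^{-iz}|=O(1)$. The part of this half with $|z-b|\geq1$ thus contributes $O(L^3)$. On the part with $|z-b|\leq1$ we have $|\omega_-|=O(|t|^{1/2})|z-b|^{-2}|dz|$, which contributes $O(1)$. All of these contributions are exponentially small compared with $L^{-2}e^{Ls}$.

On the half of the segment nearer to $a$, we have $|e^{-iw}|\leq e^{-c|w|}$ for a fixed $c>0$. The zeros and poles of $V$ are at distance $\asymp L$ from this half, so there
\[
V(a+w)=V(a)\big(1+vw+O((1+|w|^2)L^{-2})\big).
\]
With an exponentially small error, we may integrate the resulting polynomial expression over the whole ray from $w=0$ in the direction of $b-a$. Along this ray $\int e^{-iw}w^n\,dw=n!/i^{n+1}$. Hence
\begin{equation}\label{BEqn}
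\int_B\omega_-=e^{-ia}V(a)\Big(-i\xi^2-2\xi+2i+v\,(6+4i\xi-\xi^2)+O(L^{-2})\Big).
\end{equation}
Multiplying \eqref{PEqn} and \eqref{BEqn}, and using \eqref{AuxEqn},
\begin{align*}
m(a)&=2\pi i\,W^2\big(\xi^2-2i\xi-2+v(4i-2\xi)\big)+O(L^{-2})\\
&=2\pi i\big(r^2-2ir-2-2i(r-2i)(\Delta-iv)\big)+O(L^{-2}).
\end{align*}
Since $\Delta-iv=\sum_{q\neq a}\chi_q(r_q-2i)/(a-q)$, this is \eqref{Eiv} for $p=a$.

Finally, substitute $z\mapsto-z$, and let $-b_l$ and $-a_l$ play the roles of $a_l$ and $b_l$. This turns each of the two model forms in \eqref{ModelEqn} into minus the other. It also reverses $A_j$ and $B_j$, apart from moving the negligible arc to the other end of $B_j$. The computation above therefore applies to $Q_j$ and $\int_B\omega_+$ in place of $P_j$ and $\int_B\omega_-$. Both $\chi_q$ and $p-q$ change sign under the substitution, so we obtain \eqref{Eiv} for $p=b$. From \eqref{PEqn} and its counterpart,
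\[
P_j=-2\pi L^2e^{ia}u_j\big(1+O(L^{-1})\big),\qquad Q_j=-2\pi L^2e^{-ib}\tilde u_j\big(1+O(L^{-1})\big).
\]
By \eqref{NodeEqn}, $e^{i(a-\bar b)}=e^{\nu_j-\kappa_j}$, and $e^{\kappa_j}=u_j/\overline{\tilde u_j}$. This proves \eqref{Eiii}.
\end{proof}

\end{document}
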